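# Exact First-Order Shift of the Transition Temperature of a Bose Gas in a Periodic Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the linear-response problem from which Holzmann and Krauth obtained the shift $\Delta T/T=(2.3\pm0.25)\,a\rho^{1/3}$. To first order in the scattering length $a$, the interaction acts as a reweighting of permutation cycles. This gives the response in closed form for every particle number $N$, and proves that weak repulsion raises the superfluid and condensate fractions at every temperature. For $N\to\infty$ after $a\to0$, the coefficient of the shift is $1.950$ in a cube. It is $1.560$ if the condensate fraction is used instead, and it vanishes as $10.69/\ell^2$ in a flat box of aspect ratio $\ell$. The two limits therefore do not commute.

PACS numbers: 03.75.Hh, 05.30.Jp, 64.60.an

Huang, Yang and Luttinger [1] showed that the energy of $N$ bosons in a periodic box of volume $V$ depends, to first order in the s-wave scattering length $a$, only on the occupation numbers of the plane waves ($\hbar=m=k_B=1$):

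$$
E=\sum_p E_p n_p+\frac{4\pi a}{V}\Big[N(N-1)-\frac12\sum_p n_p(n_p-1)\Big].\tag{1}
$$

In the canonical ensemble, the first term in the bracket is a constant. The second term favors crowded levels, and it carries the whole linear response of the gas.

In this paper we use Eq. (1) to solve the problem that Holzmann and Krauth [2] treated by Monte Carlo sampling. They located the temperature $T_s$ at which the curves $N^{1/3}\rho_s/\rho$ of two systems of equal density $\rho$ intersect. They then estimated

$$
c=\lim_{N\to\infty}\ \lim_{a\to0}\ \frac{T_s(a)-T_s(0)}{T_s(0)\,a\rho^{1/3}}\tag{2}
$$

and argued that the order of the limits is immaterial. Other first-order calculations gave different numbers [3,4], and Ref. [4] left open whether perturbation theory is valid within finite-size scaling.

We first obtain the response and its sign at finite $N$. We then prove that the limit (2) exists and reduce it to contour integrals. Finally, we evaluate these for a cube and for a flat box.

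We stress what is not achieved here. With the limits in the opposite order, the shift is nonperturbative [5], and lattice simulations give the coefficient $1.32\pm0.02$ [6] or $1.29\pm0.05$ [7]. We improve neither these values nor the rigorous upper bounds on $T_c$ [8]. We determine Eq. (2) exactly, and prove that it is not a property of the infinite gas.

Take a box $L\times\ell L\times\ell L$ at inverse temperature $\beta=1/T$. Feynman's formula [9] writes the ideal partition function as a sum over the numbers $m_k$ of cycles of length $k$, with $\sum_k km_k=N$:

$$
Z_N=\sum_{\{m_k\}}\prod_k\frac{\rho_k^{m_k}}{m_k!\,k^{m_k}},\qquad \rho_k=\sum_pe^{-k\beta E_p}.\tag{3}
$$

Removing one cycle shows that, for any function $O$ of the partition,

$$
k\,\langle m_k\,O\rangle_N=\rho_k\frac{Z_{N-k}}{Z_N}\,\big\langle O(\text{one $k$-cycle added})\big\rangle_{N-k}.\tag{4}
$$

The probability that $n_p\ge k$ is $e^{-k\beta E_p}Z_{N-k}/Z_N$, and $n(n-1)/2=\sum_{k\le n}(k-1)$. Hence $\frac12\sum_p\langle n_p(n_p-1)\rangle=\sum_kk(k-1)\langle m_k\rangle$, and Eq. (1) gives, to first order,

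$$
\ln Z_N(a)=\ln Z_N+\frac{4\pi\beta a}{V}\Big[\Big\langle\sum_kk^2m_k\Big\rangle_N-N^2\Big].\tag{5}
$$

This is the approximation made in Ref. [2], whose pair term $c_{ij}$ is the average of $4\pi\int_0^\beta\delta(r_{ij})\,d\tau$ over free paths. Related canonical cycle expansions are developed in Ref. [10].

Equation (5) holds for any energies $E_p$ assigned to the plane waves, so we may differentiate it with respect to them. A twist $\theta$ of the boundary condition gives the mean square winding number $\langle W_x^2\rangle=-\partial_\theta^2\ln Z_N$, and with it $\rho_s/\rho=\langle W_x^2\rangle L^2/\beta N$ [11]. A shift of the lowest level $E_0=0$ gives the condensate number $\langle n_0\rangle$. In the ideal gas, both quantities have the form

$$
A_N=\sum_k\omega_k\langle m_k\rangle_N=\sum_k\frac{\rho_k\omega_k}{k}\frac{Z_{N-k}}{Z_N}.\tag{6}
$$

For the winding number, $\omega_k=\langle w^2\rangle_k$ is the variance of an integer $w$ with weight $e^{-L^2w^2/2k\beta}$. For the condensate, $\omega_k=k/\rho_k$.

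By Eq. (5), the first-order change $\delta A_N$ is $4\pi\beta a/V$ times the covariance of $\sum\omega_km_k$ and $\sum k^2m_k$. Equation (4) evaluates it:

$$
\delta A_N=\frac{4\pi\beta a}{V}\sum_{k=1}^Nk\rho_k\frac{Z_{N-k}}{Z_N}\,d_k,\qquad d_k=\omega_k+A_{N-k}-A_N.\tag{7}
$$

The correlation function sampled in Ref. [2] equals $-3\,\delta A_N/a$, and is thus a single finite sum. The covariance with the constant $\sum km_k$ vanishes, which gives the sum rule

$$
\sum_{k=1}^N\rho_kZ_{N-k}\,d_k=0.\tag{8}
$$

To find the sign of Eq. (7), we first show that $\omega_k/k$ increases strictly with $k$. For the condensate this is clear, since $\rho_k$ decreases. For the winding number it is a known property of the theta function [12], with the following short proof.

Put $v=L^2/2\pi k\beta$ and $f(v)=\pi v\langle w^2\rangle_k$, which is proportional to $\omega_k/k$. Poisson summation gives $f(v)+f(1/v)=1/2$. Thus $\langle w^2\rangle=1/4\pi$ at $v=1$, and it is smaller for $v>1$. Since $w^4\ge w^2$, we have for $v\ge1$

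$$
f'(v)=\pi\langle w^2\rangle-\pi^2v\big(\langle w^4\rangle-\langle w^2\rangle^2\big)\le\pi\langle w^2\rangle\big[1-\pi v(1-\langle w^2\rangle)\big]<0 .
$$

The symmetry extends $f'<0$ to all $v$.

Next we show that $A_n$ is convex in $n$. The tool is the variation-diminishing property of geometric convolutions [13]; the related log-concavity of $Z_n$ was used in Ref. [14]. For any straight line $\alpha n+\gamma$, Eq. (6) and the recursion $nZ_n=\sum_k\rho_kZ_{n-k}$ give

$$
Z_n(A_n-\alpha n-\gamma)=\sum_{k=0}^ne_kZ_{n-k},\qquad e_0=-\gamma,\quad e_k=\rho_k\Big(\frac{\omega_k}{k}-\alpha\Big).\tag{9}
$$

For $k\ge1$, the sign of $e_k$ can only change from $-$ to $+$. The sequence $e_0,e_1,\dots$ therefore has no subsequence with signs $(-,+,-)$.

Now $\sum_n Z_nz^n=\prod_p(1-u_pz)^{-1}$, with $u_p=e^{-\beta E_p}$. One such factor replaces $e_n$ by $u^n\sum_{k\le n}u^{-k}e_k$. Partial sums can show the pattern $(-,+,-)$ only if their terms do. The pattern is thus absent after any finite number of factors, and also in the limit. If $A_{n-1}+A_{n+1}<2A_n$ for some $n$, a suitable line would produce this pattern in Eq. (9). This proves convexity.

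The slope $(A_N-A_{N-k})/k$ of a chord is then nonincreasing in $k$, so that $d_k/k$ increases strictly. By Eq. (8), $d_k$ changes sign once, from $-$ to $+$, at some real $k_0$. The sum rule lets us replace the factor $k$ in Eq. (7) by $k-k_0$, and then no term is negative. We find

$$
\delta A_N>0\qquad\text{for } a>0,\ \ N\ge2,\ \text{ and all } T,\ L,\ \ell.\tag{10}
$$

To first order, repulsion always raises both the superfluid fraction and the condensate fraction.

For large $N$ we pass to a contour representation, as in Ref. [3], but we keep the discrete spectrum. (For the ideal gas alone, see Ref. [15].) Put $\epsilon=\beta/2L^2$ and measure momenta in units of $1/L$, so that $\beta E_p=\epsilon p^2$. Define

$$
\ln\Xi(\sigma)=\sum_k\frac{\rho_k}{k}e^{-k\epsilon\sigma},\qquad Q(\sigma)=\sum_k\frac{\rho_k\omega_k}{k}e^{-k\epsilon\sigma}.
$$

From here on, $\langle\cdot\rangle$ and cov refer to the normalized complex weight $e^{\epsilon\sigma N}\Xi(\sigma)\,d\sigma$ on the segment $\sigma=\sigma_0+i\tau$, with $|\tau|\le\pi/\epsilon$ and fixed $\sigma_0>0$. Cauchy's formula turns Eqs. (6) and (7) into the exact relations

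$$
A_N=\langle Q\rangle,\qquad \delta A_N=\frac{16\pi aL}{\beta\ell^2}\Big[\langle Q''\rangle+\mathrm{cov}\big(Q,(\ln\Xi)''\big)\Big].\tag{11}
$$

In terms of winding vectors $\mathbf r=(w_x,\ell w_y,\ell w_z)$, the cycle weight is $\rho_k=\ell^2(4\pi t)^{-3/2}\sum_{\mathbf r}e^{-r^2/4t}$, with $t=k\epsilon$. The term $\mathbf r=0$ contributes a Bose function to $\ln\Xi$, for which we use Robinson's expansion [16],

$$
\sum_k k^{-5/2}e^{-k\epsilon\sigma}=\zeta(\tfrac52)-\zeta(\tfrac32)\epsilon\sigma+\tfrac43\sqrt\pi\,(\epsilon\sigma)^{3/2}+O(|\epsilon\sigma|^2).
$$

The terms $\mathbf r\neq0$ form a Riemann sum in $t$ of a smooth function, with error $O(\epsilon|\sigma|)$. Up to a constant factor, the weight therefore tends to $e^{\sigma x+\Phi(\sigma)}$, where

$$
x=\tfrac12\beta\rho\,\ell^2L\,\big[1-(T/T_0)^{3/2}\big],\qquad
\Phi=\ell^2\Big[\frac{\kappa^3}{6\pi}+\sum_{\mathbf r\ne0}\frac{(1+\kappa r)e^{-\kappa r}}{2\pi r^3}\Big].\tag{12}
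$$

Here $\kappa=\sqrt\sigma$, and $T_0=2\pi[\rho/\zeta(\frac32)]^{2/3}$ is the ideal transition temperature. In the same way,

$$
Q\to\ell^2\sum_{\mathbf r\ne0}w_x^2\,\frac{(1+\kappa r)e^{-\kappa r}}{2\pi r^3}\quad\text{for }\langle W_x^2\rangle,\qquad Q\to\frac1\sigma\quad\text{for }\epsilon\langle n_0\rangle.\tag{13}
$$

The errors in the exponent, in $Q$, and in their second derivatives are bounded by $\epsilon^{1/2}$ times a power of $|\sigma|$. To take the limit under the integral, note that

$$
\left|\frac{\Xi(\sigma_0+i\tau)}{\Xi(\sigma_0)}\right|=\prod_p\Big[1+\frac{\sin^2(\epsilon\tau/2)}{\sinh^2(\epsilon(p^2+\sigma_0)/2)}\Big]^{-1/2}.\tag{14}
$$

Keeping the lowest $j$ levels bounds this by $C_j(1+|\tau|)^{-j}$, for any $j$ and uniformly for small $\epsilon$. The integrals in Eq. (11), and their $x$ derivatives, thus converge with errors $O(\epsilon^{1/2})=O(N^{-1/3})$, uniformly for bounded $x$. We denote the limits by

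$$
F(x)=\langle Q\rangle,\qquad R(x)=\langle Q''\rangle+\mathrm{cov}(Q,\Phi''),\qquad F'(x)=\mathrm{cov}(Q,\sigma).\tag{15}
$$

These ratios are well defined. In the limit, each of the $\sim|\tau|^{3/2}$ levels with $p^2+\sigma_0<|\tau|$ contributes at most $2^{-1/2}$ to Eq. (14). The normalizing integral is therefore an entire function of $x$. It is nonnegative, nondecreasing (since $Z_N\ge Z_{N-1}$) and not identically zero, so it is positive.

The function $F$ is then analytic on the real axis. Like $A_n$, it is convex and nondecreasing, and it is not constant because $Q$ is not. Hence $F'>0$ everywhere.

We can now locate the intersection. Compare two boxes of the same shape and density, of sizes $L$ and $\nu L$ (Ref. [2] has $\nu=2$). The rescaled superfluid density is $N^{1/3}\rho_s/\rho=\langle W_x^2\rangle\,T/(\ell^2\rho)^{2/3}$, with the same prefactor in both boxes. The same is true of $N^{1/3}\langle n_0\rangle/N$ in terms of $\epsilon\langle n_0\rangle$.

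For $a=0$, the limiting condition is therefore $F(x)=F(\nu x)$. Its only root is $x=0$, and this root is simple. At finite $N$, the intersection lies at $x=O(N^{-1/3})$.

The temperature enters through $x$ and through $\epsilon$. At fixed $x$, the operator $\epsilon\partial_\epsilon$ multiplies the integrands by at most a power of $|\sigma|$, and the end points contribute nothing in the limit, by Eq. (14). This part of $T\partial_TA_N$ is $O(1)$, whereas the part due to $x$ is of order $L$. At the intersection, a small $a$ and a small $\Delta T$ thus change $A_N$ by

$$
L\Big[\frac{16\pi a}{\beta\ell^2}\,R(0)-\frac34\beta\rho\,\ell^2F'(0)\,\frac{\Delta T}{T}\Big],\tag{16}
$$

where each term has a relative error $O(N^{-1/3})$. The two boxes must undergo the same change, so the bracket must vanish. This proves that the limit (2) exists, is independent of $\nu$, and equals

$$
c(\ell)=\frac{K}{\ell^4}\,\frac{R(0)}{F'(0)},\qquad K=\frac{256\pi^3}{3\,\zeta(\frac32)^{4/3}}=735.39.\tag{17}
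$$

By Eq. (10), $c\ge0$. Equation (16) also explains an observation left unexplained in Ref. [2], that the height of the intersection point hardly moves. Its shift is smaller than either term of Eq. (16) by a factor $N^{-1/3}$.

For the cube, put $s=\sigma/4\pi^2$. Poisson summation gives $\Phi''=\sum_p(p^2+\sigma)^{-2}$, so the weight at $x=0$ is proportional to

$$
D(s)=\frac{\mathcal E(s)}{s},\qquad \mathcal E(s)=e^{\xi s}\prod_{\mathbf n\in\mathbb Z^3\setminus0}\frac{e^{s/n^2}}{1+s/n^2}.\tag{18}
$$

Here $-\xi=-8.913633$ is the analytically continued lattice sum $\sum' n^{-2}$ [4,17].

Let $g=-D'/D$ and $b=-g'$, with primes now denoting $d/ds$. Cubic symmetry replaces $w_x^2$ by $r^2/3$ in Eq. (13), and comparison with Eq. (12) gives $Q=(g+2sb)/6\pi^2$.

Integration by parts gives $\langle f'\rangle=\langle gf\rangle$ for any $f$. In particular,

$$
\langle g\rangle=0,\qquad\langle sg\rangle=1,\qquad\langle g^3\rangle=-2\langle gb\rangle,\qquad\langle Q''\rangle=\langle(g^2+b)Q\rangle.
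$$

Equation (17) becomes, for the superfluid density and for the condensate respectively,

$$
c_s=K_0\,\frac{2\langle sb(g^2+2b)\rangle-2\langle sb\rangle\langle b\rangle}{1+2\langle s^2b\rangle-2\langle sb\rangle\langle s\rangle},\qquad
c_0=K_0\,\frac{\langle b/s+2/s^3\rangle-\langle1/s\rangle\langle b\rangle}{1-\langle1/s\rangle\langle s\rangle},\tag{19}
$$

with $K_0=K/(4\pi^2)^3=0.0119520$.

These averages can be evaluated by hand. Write $\langle f\rangle=I[f]/I[1]$, with $I[f]=\int Df\,ds/2\pi i$. The function $h(s)=1/(1+e^{-8\pi s})$ has poles at $s_j=i(2j+1)/8$, each with residue $1/8\pi$. The residue theorem, applied to $Dfh$ in the strip $-0.8<\mathrm{Re}\,s<1.6$, gives

$$
I[f]=\frac1{4\pi}\sum_{j\ge0}\mathrm{Re}\,(Df)(s_j)+\operatorname*{Res}_{s=0}\,(Dfh)+\text{remainder}.\tag{20}
$$

The remainder is the integral of $Df(1-h)$ along the right edge of the strip, plus that of $Dfh$ along the left edge.

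On each edge, $|D|$ is largest on the real axis and falls off as in Eq. (14). One finds $|D(1-h)|<1.2\times10^{-5}$ on the right and $|Dh|<1.3\times10^{-8}$ on the left. The corresponding widths $\int|D|\,|ds|/(2\pi\max|D|)$ are below $0.15$. The right edge dominates, and on it $g\approx-25$ and $b\approx7.8$ near the axis. The remainder is therefore below $0.02$ for $f=sb(g^2+2b)$, and below $5\times10^{-5}$ for the other functions.

The values at the poles follow from

$$
\ln\mathcal E=\big(\xi+\tfrac{44}{3}\big)s-6\ln(1+s)-12\ln\big(1+\tfrac s2\big)-8\ln\big(1+\tfrac s3\big)+\sum_{j\ge2}\frac{S_j(-s)^j}{j}.
$$

The sums $S_j=\sum_{n^2\ge4}n^{-2j}$ are obtained from the standard cubic lattice sums [17]. For $j=2,\dots,8$ they are $6.643427$, $0.605628$, $0.097043$, $0.018197$, $0.003675$, $0.000776$ and $0.000169$. Five poles suffice (Table I), as the later ones contribute less than the bounds just given.

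TABLE I. Values at the poles of $h$.

| $s$ | $\mathcal E$ | $g$ | $b$ |
|---|---|---|---|
| $i/8$ | $0.383342+0.791232i$ | $-9.04337-10.05316i$ | $-47.78586-2.05137i$ |
| $3i/8$ | $-0.304329-0.107652i$ | $-9.98297-8.54046i$ | $7.00450-5.17455i$ |
| $5i/8$ | $0.048796-0.006178i$ | $-11.4776-10.6661i$ | $8.8909-6.5144i$ |
| $7i/8$ | $-0.003587+0.000693i$ | $-13.142-12.786i$ | $7.975-6.671i$ |
| $9i/8$ | $0.000149+0.000024i$ | $-14.775-14.651i$ | $6.972-6.357i$ |

The residues at the origin follow from the expansions

$$
\begin{aligned}
\mathcal Eh&=\tfrac12+10.74000\,s+80.0023\,s^2+65.2709\,s^3+\dots,\\
g&=1/s-\xi-16.53232\,s+8.40192\,s^2+\dots
\end{aligned}
$$

The results are collected in Table II. As a check, the same rule reproduces $\langle g\rangle=0$ and $\langle sg\rangle=1$ to within $10^{-4}$.

TABLE II. The two terms of Eq. (20).

| $f$ | sum over poles | residue at 0 | $I[f]$ |
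|---|---|---|---|
| $1$ | $0.48015$ | $0.5$ | $0.98015$ |
| $s$ | $0.00990$ | $0$ | $0.00990$ |
| $b$ | $-24.4417$ | $88.2685$ | $63.8268$ |
| $sb$ | $-1.51302$ | $10.74000$ | $9.22698$ |
| $s^2b$ | $0.37599$ | $0.5$ | $0.87599$ |
| $sb(g^2+2b)$ | $686.50$ | $121.98$ | $808.48$ |
| $1/s$ | $-1.78971$ | $10.74000$ | $8.95029$ |
| $b/s+2/s^3$ | $333.973$ | $364.968$ | $698.941$ |

Inserting these values in Eq. (19), we conclude that in the cube

$$
\boxed{\ \frac{\Delta T_s}{T_s}=1.950\;a\rho^{1/3}\ \ \text{(superfluid density)},\qquad
\frac{\Delta T_s}{T_s}=1.560\;a\rho^{1/3}\ \ \text{(condensate)},\ }\tag{21}
$$

with errors below $10^{-3}$ in the coefficients. The superfluid curves intersect at $\langle W_x^2\rangle=\langle sb\rangle/3\pi^2=0.318$, that is, at $N^{1/3}\rho_s/\rho=1.053$.

In a flat box, the result can be given in closed form. For $\ell\to\infty$, only windings along the short side survive in Eqs. (12) and (13), up to exponentially small terms. We return to derivatives in $\sigma$ and write $\Phi=\ell^2\varphi$ and $Q=\ell^2q$. Summing the series gives

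$$
\varphi'=\frac1{2\pi}\ln\Big(2\sinh\frac\kappa2\Big),\qquad\varphi''=\frac{\coth(\kappa/2)}{8\pi\kappa},\qquad q'=-\frac1{8\pi\sinh^2(\kappa/2)}\quad\text{(winding)}.
$$

At $x=0$ there is a saddle point at $\kappa_*=2\ln[(1+\sqrt5)/2]$, a value familiar from the critical large-$n$ model in a slab [18]. We pass the contour through it.

The number of levels with $p^2\le1$ is of order $\ell^2$. Equation (14) thus confines the integral to $|\tau|\lesssim1/\ell$, and Laplace's method applies. It gives $\mathrm{cov}(f_1,f_2)\simeq-f_1'f_2'/\ell^2\varphi''$, so that

$$
F'\simeq-\frac{q'}{\varphi''},\qquad R\simeq\ell^2\Big(q''-\frac{q'\varphi'''}{\varphi''}\Big),\qquad c(\ell)\simeq\frac{K}{\ell^2}\,\varphi''\,\frac{d}{d\sigma}\ln\Big|\frac{\varphi''}{q'}\Big|.\tag{22}
$$

For the winding number, $|\varphi''/q'|=\sinh\kappa/2\kappa$. For the condensate, $q'\propto\sigma^{-2}$. With $\coth(\kappa_*/2)=\sqrt5$, $\sinh\kappa_*=\sqrt5/2$ and $\cosh\kappa_*=3/2$, we obtain

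$$
c_s(\ell)\simeq\frac{K\,(3-\sqrt5/\kappa_*)}{16\pi\kappa_*^2\,\ell^2}=\frac{10.69}{\ell^2},\qquad
c_0(\ell)\simeq\frac{K\,(3\sqrt5/\kappa_*-2)}{16\pi\kappa_*^2\,\ell^2}=\frac{78.5}{\ell^2}.\tag{23}
$$

Since $c_s(\ell)$ is continuous, it takes every value between $0$ and $1.95$ as the shape is varied.

The transition temperature of the infinite gas depends neither on the shape of the box nor on the observable used to locate it. Equations (21) and (23) show that the limit (2) depends on both. The order of the limits can therefore not be exchanged. This conclusion uses no simulation, and Eq. (23) establishes it without any numerical integration.

The first value in Eq. (21) lies 1.4 error bars below the Monte Carlo estimate of Ref. [2]. Most of the distance between that estimate and the lattice result [6,7] is thus due to the order of limits. Arnold and Moore [6] had objected that interactions cannot generically be treated perturbatively at a second-order transition. The present calculation turns this objection into a proof for the method in question.

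Mueller, Baym and Holzmann [4] identified the expansion parameter $aL/\beta$. They obtained a coefficient $1.6$ from an approximate treatment of the distribution of $n_0$ near its peak, and attributed the difference from $2.3$ to their approximations. Our condensate value is close to theirs, and part of the difference is real, because the two observables have different exact coefficients. The negative coefficient $-0.93$ of Ref. [3] refers to the probability of an empty condensate. By Eq. (10), neither intersection criterion studied here can give a negative value.

In conclusion, the linear response of the finite Bose gas is exactly solvable, and its sign is fixed for all $N$ and $T$. Equation (16) shows why it nevertheless misses the transition. Near the ideal critical point, the effects of the temperature and of the interaction both grow linearly with $L$. One shift of $T$ then compensates the interaction for all sizes at once, whatever the shape or the observable. A common intersection point and a convergent extrapolation in $N$ are thus automatic at first order, and neither is evidence that the critical point has been found.

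---

[1] K. Huang and C. N. Yang, Phys. Rev. **105**, 767 (1957); K. Huang, C. N. Yang, and J. M. Luttinger, Phys. Rev. **105**, 776 (1957).

[2] M. Holzmann and W. Krauth, Phys. Rev. Lett. **83**, 2687 (1999).

[3] M. Wilkens, F. Illuminati, and M. Krämer, J. Phys. B **33**, L779 (2000).

[4] E. J. Mueller, G. Baym, and M. Holzmann, J. Phys. B **34**, 4561 (2001).

[5] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

[6] P. Arnold and G. Moore, Phys. Rev. Lett. **87**, 120401 (2001). For the next order in $a$, see P. Arnold, G. Moore, and B. Tomášik, cond-mat/0107124.

[7] V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **87**, 120402 (2001).

[8] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009); P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.

[9] R. P. Feynman, *Statistical Mechanics* (Benjamin, Reading, 1972).

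[10] J. S. Soares, A. Pelster, and A. Gammal, arXiv:2606.12208.

[11] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[12] M. Faulhuber and S. Steinerberger, J. Math. Anal. Appl. **445**, 407 (2017).

[13] S. Karlin, *Total Positivity* (Stanford University Press, Stanford, 1968).

[14] A. Sütő, math-ph/0309003.

[15] V. V. Kocharovsky and Vl. V. Kocharovsky, Phys. Rev. A **81**, 033615 (2010).

[16] J. E. Robinson, Phys. Rev. **83**, 678 (1951).

[17] J. E. Jones and A. E. Ingham, Proc. R. Soc. London A **107**, 636 (1925); R. M. Ziff, G. E. Uhlenbeck, and M. Kac, Phys. Rep. **32**, 169 (1977).

[18] S. Sachdev, Phys. Lett. B **309**, 285 (1993).
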